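\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}\newcommand{\T}{\mathbb T}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sE}{\mathcal E}\newcommand{\sH}{\mathcal H}\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}\newcommand{\sG}{\mathcal G}\newcommand{\sY}{\mathcal Y}
\newcommand{\sN}{\mathcal N}\newcommand{\sK}{\mathcal K}\newcommand{\sR}{\mathcal R}
\newcommand{\sP}{\mathcal P}\newcommand{\sA}{\mathscr A}
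\newcommand{\hM}{\hat{\mathcal M}}\newcommand{\cM}{\check{\mathcal M}}
\newcommand{\bg}{\mathbf g}\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\Ell}{Ell}\DeclareMathOperator{\el}{ell}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Elliptic Genera and Mirror Symmetry of Parabolic Hitchin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the equivariant elliptic genus of the moduli space of parabolic $\SL_r$ Higgs bundles and the twisted orbifold elliptic genus of its $\PGL_r$ mirror, and we show that they are equal. The result holds on every curve of genus at least two, for every rank, every parabolic type, and all degrees with generic weights. The common value is a finite sum over subgroups of an elliptic curve. The main tool is a rigidity theorem for circle actions that exist only locally on the base of a fibration.
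\end{abstract}
\maketitle

\section{Introduction}

The two members of a mirror pair are expected to define equivalent field theories, so each numerical invariant of the theory gives a test of mirror symmetry. Hodge numbers see only the ground states. The elliptic genus also sees the excited states, and in general it is not determined by the Hodge numbers \cite{BL00}.

\begin{definition}
Let $M$ be a smooth variety with a $\Gm$-action whose fixed locus is compact. Its \textbf{equivariant elliptic genus} is
\[
\Ell(M)=y^{-\dim M/2}\,\chi_t\Big(M,\bigotimes_{n\ge1}\Lambda_{-yq^{n-1}}\Omega^1_M\otimes\Lambda_{-y^{-1}q^n}T_M\otimes S_{q^n}\Omega^1_M\otimes S_{q^n}T_M\Big),
\]
where $\chi_t$ is the equivariant Euler characteristic at $e^t\in\Gm$, defined by localization. The version for an orbifold with a gerbe is recalled in Subsection \ref{sub:def}.
\end{definition}

Hausel and Thaddeus \cite{HT} predicted that the moduli spaces of $\SL_r$ and $\PGL_r$ Higgs bundles have the same twisted stringy Hodge numbers. Without parabolic structure this is a theorem of Groechenig--Wyss--Ziegler \cite{GWZ}, with a second proof by Maulik--Shen \cite{MS}. The parabolic case is due to Gothen--Oliveira \cite{GO} for full flags in ranks $2$ and $3$, and to Su--Wang--Wen \cite{SWW} and S.~Shen \cite{Shen} in general.

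We prove that the parabolic mirror pairs of \cite{SWW} also have the same elliptic genus, and we determine it. Put $q=e^{2\pi i\tau}$, $y=e^z$, $\E=\C/2\pi i(\Z+\tau\Z)$ and
\[
\vartheta(u)=(e^{u/2}-e^{-u/2})\prod_{n\ge1}\frac{(1-q^ne^u)(1-q^ne^{-u})}{(1-q^n)^2},\qquad
\Psi(u)=\frac{\vartheta(u-z)\,\vartheta(t-u-z)}{\vartheta(u)\,\vartheta(t-u)}.
\]
Then $\Psi$ is a meromorphic function on $\E$. Let $\rho$ be its residue at $0$. Let $m^j(x)$ be the multiplicities of the flag at a marked point $x\in D$, and let $\Delta_P$ be the greatest common divisor of $r$ and all the $m^j(x)$. For a factorization $r=km$ and a subgroup $H\subset\E$ of order $m$, put $\tilde H=\{u\in\E: ku\in H\}$ and
\begin{align*}
\mathsf h(H)&=rk\,\rho^{m-1}\prod_{u\in\tilde H\setminus0}\Psi(u)^m\ \prod_{\chi\ne1}\ \sum_{u\in\tilde H\setminus0}|1-\chi(ku)|^2\,\frac{\Psi'(u)}{\Psi(u)},\\
\mathsf f_x(H)&=\sum_{f}\ \prod_{\substack{a,b\in H\\ f(a)<f(b)}}\ \prod_{ku=a-b}\Psi(u).
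\end{align*}
Here $\chi$ runs over the nontrivial characters of $H$, and $f$ runs over the functions on $H$ that take each value $j$ exactly $m^j(x)/k$ times. Our main result is the following (see Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
Let the curve have genus $g\ge2$. Let $\hM$ be the moduli space of parabolic $\SL_r$ Higgs bundles of degree $d$, and let $\cM$ be the moduli stack of parabolic $\PGL_r$ Higgs bundles of degree $e$, with its lifting gerbe $\check\alpha$. Assume that both have type $P$ and generic, possibly different, weights. Then
\[
\Ell(\hM)=\Ell^{d\check\alpha}(\cM)=\sum_{k\mid\Delta_P}\mu(k)\,k^{2g-1}\sum_{\substack{H\subset\E\\ |H|=r/k}}\mathsf h(H)^{g-1}\prod_{x\in D}\mathsf f_x(H),
\]
where $\mu$ is the M\"obius function.
\end{theorem}

For example, in rank $2$ with $n\ge1$ full flags, both sides equal
\[
\sum_{u\in\E[2]\setminus0}\big(8\rho\,\Psi(u)\Psi'(u)\big)^{g-1}\big(2\Psi(u)\big)^n .
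\]
We in fact compute every twisted sector of the action of $\Gamma=\Pic^0(X)[r]$ on $\hM$, where $X$ is the curve. This gives the following (see Theorem \ref{thm:one}).

\begin{theorem}\label{thm:intro2}
If $\Delta_P=1$, for instance if one of the flags is full, the gerbe can be omitted. Moreover $\Ell([\hM/\Gamma'])=\Ell([\hM/\Gamma'^{\perp}])$ for every subgroup $\Gamma'\subset\Gamma$, where $\perp$ refers to the Weil pairing.
\end{theorem}

The elliptic genus is not additive over strata, so we cannot count points as in \cite{GWZ,SWW,Shen}. Instead we regard the twisted elliptic genera as one function $Z$ on $\Gamma^2$, and we bound the supports of $Z$ and of its Fourier transform. The first bound is elementary. For the second we pass to a semistable model of the Hitchin fibration. There every locally invariant $1$-cycle of the fibers generates a circle action over an open subset of the base, and we prove a rigidity theorem for such systems of actions (Theorem \ref{thm:rigid}). The two bounds imply that $Z$ is determined by certain special values, and these are integrals over abelian varieties.

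We now indicate what is taken from earlier work. Hausel \cite{Hausel} conjectured a closed formula for the $\chi_y$-genus of the non-parabolic $\PGL_r$ moduli space, and Garc\'ia-Prada--Heinloth \cite{GPH} proved it. It is a limit of ours (Remark \ref{rem:chi}). Sums over subgroups of order $r$ of an elliptic curve occur in physics, as Bethe vacua of the twisted index of $\mathcal N=4$ Yang--Mills theory \cite{HL}; see also \cite{EBV}. They suggested the shape of the formula. We use the McKay correspondence of Borisov--Libgober \cite{BL05} and Waelder \cite{Wae}. For a global circle action, rigidity goes back to Witten, Taubes, Bott--Taubes \cite{BT}, Hirzebruch and Krichever. Deducing it from Thom classes in Grojnowski's elliptic cohomology is the method of \cite{Rosu,AB,AFG}, and the sheaves and Thom forms in our proof are adapted from Berwick-Evans--Tripathy \cite{BET}. Systems of local circle actions are the $T$-structures of Cheeger--Gromov. Our use of them imitates the homotopy lemma in Ng\^o's work \cite{Ngo}.

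The elliptic genus specializes to $E_{\rm st}(y,1)$ but does not determine the two-variable polynomial $E_{\rm st}(u,v)$. For that polynomial the references remain \cite{SWW,Shen}. We do not treat non-generic weights or curves of genus at most one.

Section 2 describes the generic Hitchin fibers and the fixed loci of $\Gamma$. Section 3 recalls twisted elliptic genera and proves the rigidity theorem. Section 4 proves the main theorems. We work over $\C$.

\section{Parabolic Hitchin Systems}

\subsection{Parabolic Higgs bundles and the Hitchin map}
Fix a smooth projective curve $X$ of genus $g\ge2$, a rank $r\ge2$, and a finite set $D\subset X$, which may be empty. The type $P$ assigns to each $x\in D$ positive integers $m^j(x)$ with sum $r$. A parabolic Higgs bundle is a rank $r$ bundle $\sE$ with a flag in each $\sE|_x$, whose graded pieces have dimensions $m^j(x)$, and a field $\theta:\sE\to\sE\otimes\omega_X(D)$ whose residues strictly lower the flags.

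Weights are \emph{generic} for the degree $d$ if no numerical type of a proper nonzero parabolic subbundle has the same parabolic slope as $\sE$. Then semistability equals stability. Also $\gcd(d,\Delta_P)=1$, since otherwise the numerical type of $\sE$ is divisible. In particular the condition $e\equiv\lambda d \pmod{\Delta_P}$ of \cite{SWW} can always be met.

Let $\hM$ be the moduli space of stable objects with $\tr\theta=0$ and $\det\sE\cong\sL$, where $\deg\sL=d$. It is smooth and symplectic, so it has a nowhere vanishing top form $\omega$. The group $\Gm$ scales $\theta$. The Hitchin map $\hM\to\sH$ is projective and equivariant, and $\sH$ is a vector space with positive weights. For these facts see \cite[Sections 2 and 3]{SWW}. The group $\Gamma$ acts by tensor product, and $\cM=[\hM'/\Gamma]$, where $\hM'$ is a space of the same kind in degree $e$.

Put $L=\Z^2$. We identify commuting pairs in a group with homomorphisms from $L$. We identify $\Hom(L,U(1))$ with $\E$ by
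\[
(e^{2\pi ia},e^{2\pi ib})\longmapsto 2\pi i(a-\tau b).
\]
Let $\langle\,,\rangle$ be the Weil pairing on $\Gamma$. For $v=(\gamma,\delta)$ and $v'=(\gamma',\delta')$ in $\Gamma^2=\Hom(L,\Gamma)$ put
\[
Q(v)=\langle\gamma,\delta\rangle,\qquad B(v,v')=\langle\gamma,\delta'\rangle\langle\gamma',\delta\rangle .
\]
Let $H_v\subset\E$ be the annihilator of $\ker v$. Its order is that of the group generated by $\gamma$ and $\delta$.

\subsection{Generic fibers and their theta group}
We use the parabolic Beauville--Narasimhan--Ramanan correspondence in the following form.

\begin{proposition}[{\cite[Theorem 6]{SWW22}, \cite[Subsection 2.3]{SWW}}]\label{prop:BNR}
Over a dense $\Gm$-stable open set $\sH^\diamond\subset\sH$, the normalized spectral curves $\pi:\Sigma\to X$ form a smooth family of connected curves of genus
\[
g_\Sigma=1+r^2(g-1)+\sum_{x\in D}\sum_{i<j}m^i(x)m^j(x).
\]
The ramification indices over $x\in D$ form the partition dual to $(m^j(x))_j$. Over $\sH^\diamond$ the space $\hM$ is a fiber of $\Nm:\Pic(\Sigma)\to\Pic(X)$, hence a torsor under $A=\ker\Nm$.
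\end{proposition}

All these objects are $\Gm$-equivariant, so they live over the Deligne--Mumford stack $[\sH^\diamond/\Gm]$. We shrink $\sH^\diamond$ freely.

\begin{proposition}\label{prop:theta}
The group $A$ is an abelian scheme containing $\Gamma$. Over $[\sH^\diamond/\Gm]$ it carries a relatively ample line bundle $\Theta_A$ whose polarization has kernel $\Gamma$. The theta group of $\Theta_A$ is a constant group scheme, with commutator pairing $\langle\,,\rangle^{\pm1}$.
\end{proposition}

\begin{proof}
If $\pi^*$ kills a nontrivial line bundle, that bundle lies in $\Gamma$, and the characteristic polynomial becomes reducible on the associated \'etale cover of $X$. This is a closed condition on $\sH$. By Eisenstein's criterion it fails for $\lambda^r+a_r$ when $a_r\in H^0(\omega_X^r)$ has a simple zero. So $\pi^*$ is generically injective, and dually $A$ has connected fibers.

Order the multiplicities at $x$ as $n_1\ge n_2\ge\cdots$. The points over $x$ of ramification index $i$ form a divisor of degree $n_i-n_{i+1}$, and a fiber of $\pi$ has degree $r$. These degrees generate $\Delta_P\Z$, which contains $g_\Sigma-1$. Hence $\Pic^{g_\Sigma-1}(\Sigma)$ has a $\Gm$-invariant section $F_0$.

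As in \cite[Section 2]{BNR}, pull back the theta divisor by
\[
A\times\Jac(X)\to\Pic^{g_\Sigma-1}(\Sigma),\qquad (a,\ell)\mapsto F_0\otimes a\otimes\pi^*\ell .
\]
The two factors are orthogonal, because $\Nm$ is dual to $\pi^*$. So, up to a line bundle from the base, the pullback is a product $\Theta_A\boxtimes\Theta'$ of rigidified bundles, and $\Theta'$ has $r$ times the principal class. Since $\sH^\diamond$ is rational, $\Theta'$ is constant. The map is a $\Gamma$-torsor, so $h^0(\Theta_A)h^0(\Theta')=r^{2g}$ on each fiber. Thus the polarization of $\Theta_A$ has degree $r^{2g}$. The descent datum shows that its kernel is $\Gamma$, and it identifies the theta group of $\Theta_A$ with the opposite of the extension defined by $\Theta'$. The latter is constant, and its commutator is the Weil pairing \cite[\S23]{Mum}.
\end{proof}

\subsection{Fixed loci and gerbes}

\begin{lemma}\label{lem:comm}
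Let $\sE$ be a rank $r$ bundle with isomorphisms $\phi_1:\sE\otimes\gamma\to\sE$ and $\phi_2:\sE\otimes\delta\to\sE$ whose commutator is a scalar $c$. Then $c^r=1$ and $c^{\deg\sE}=\langle\gamma,\delta\rangle^{\pm1}$, with a universal sign.
\end{lemma}

\begin{proof}
Taking determinants gives $c^r=1$. Regard $\Jac(X)$ as the group of line bundles rigidified at a point. The line bundle $\ell\mapsto\det R\Gamma(\sE\otimes\ell)^{-1}$ has $r$ times the principal class. The $\phi_i$ lift the translations by $\gamma$ and $\delta$ to it, and the lifts have commutator $c^{\pm\chi(\sE)}$. This commutator is the Weil pairing, and $\chi(\sE)\equiv\deg\sE\pmod r$.
\end{proof}

We normalize the Weil pairing so that the sign is $+$.

\begin{definition}
Let $v\in\Gamma^2$ and $k=\ord Q(v)$. We call $v$ \emph{admissible} if $k|H_{kv}|$ divides $r$, and \emph{maximal} if $k|H_{kv}|=r$.
\end{definition}

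At a point of the fixed locus $\hM^v$ there are isomorphisms $\phi_1,\phi_2$ of parabolic Higgs bundles as above. By stability they are unique up to scalars, and their commutator $c$ is a scalar. Determinants on the graded pieces of the flags give $c^{\Delta_P}=1$. So $c=c(v)$ is the unique solution of
\begin{equation}\label{eq:c}
c^{\Delta_P}=1,\qquad c^{d}=Q(v).
\end{equation}
It has the same order as $Q(v)$.

\begin{proposition}\label{prop:fixed}
Let $v\in\Gamma^2$, $k=\ord Q(v)$, $H=H_{kv}$ and $m=|H|$.
\begin{itemize}
\item[(a)] If $\hM^v\neq\emptyset$, then $k\mid\Delta_P$ and $v$ is admissible.
\item[(b)] Suppose that $k\mid \Delta_P$ and $v$ is maximal. Let $p:X'\to X$ be the connected \'etale $H$-cover defined by $kv$. There is a rank $k$ bundle $F$ on $X'$ such that
\[
\sP=\{\sK\in\Pic(X'):\det p_*(F\otimes\sK)\cong\sL\}
\]
is a torsor under the kernel of $k\Nm:\Jac(X')\to\Jac(X)$, and $\sK\mapsto p_*(F\otimes\sK)$ defines a covering of degree $rk$
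\[
\coprod_{(f_x)}\sP\longrightarrow(\hM^v)^{\Gm}.
\]
Here, for each $x\in D$, $f_x$ is a function on $p^{-1}(x)$ taking the value $j$ exactly $m^j(x)/k$ times. It places the summand of $\sE|_x$ at $x'$ in step $f_x(x')$ of the flag.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:c} we may assume $k\mid\Delta_P$ in both parts. Let $c$ solve \eqref{eq:c}. Form the $\sO_X$-algebra $\bigoplus_{\ell\in L}v(\ell)$ in which $\gamma$ and $\delta$ commute up to $c$. Its modules are the triples $(\sE,\phi_1,\phi_2)$ with commutator $c$. Its center is the part graded by $kL$.

Put $L_0=k\ker(kv)$. The global sections of the center form a copy of $\C[L_0]$, which acts on a stable object by a character. Rescaling $(\phi_1,\phi_2)$ permutes these characters transitively, with stabilizer $\Hom(L/L_0,\C^*)=\{u\in\E:ku\in H\}$, of order $k^2m$. Fix one character, and let $\sR$ be the corresponding quotient algebra. It is an Azumaya algebra of degree $k$ on $X'$, so $\sR\cong\End F$ by Tsen's theorem. Every locally free $\sR$-module is therefore $p_*(F\otimes\sK)$ for a bundle $\sK$, and its rank is divisible by $km$. This proves (a).

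If $km=r$, then $\sK$ is a line bundle. Lemma \ref{lem:comm} applied to $p_*F$ gives $\deg F\equiv d\pmod k$, so $\sP$ is nonempty and is a torsor as stated. The fiber $\sE|_x$ is a sum of $m$ distinct simple modules, so the invariant flags correspond to the functions $f_x$. An $\sR$-linear Higgs field is a $1$-form on $X'$. At a $\Gm$-fixed point it is nilpotent, hence zero.

Conversely, each of these parabolic bundles is semistable, hence stable. Indeed its maximal destabilizing subbundle is an $\sR$-submodule, so it has rank $r$. A stable object has only scalar automorphisms, so its $k^2m=rk$ structures of $\sR$-module are pairwise non-isomorphic.
\end{proof}

\section{Elliptic Genera and Local Circle Actions}

\subsection{Twisted elliptic genera}\label{sub:def}
Let $\bg$ be a commuting pair in a compact group acting on a manifold $Y$, and let $R$ be an equivariant complex vector bundle. On $Y^{\bg}$ it splits into eigenbundles $R_\epsilon$, $\epsilon\in\E$. Choose lifts $\tilde\epsilon=2\pi i(a_\epsilon-\tau b_\epsilon)\in\C$, with $\tilde0=0$. With $\mathsf x$ running over Chern roots, put
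\[
\vartheta_{\bg}(R;z)=\prod_{\epsilon}\prod_{\mathsf x\in R_\epsilon}\vartheta(\mathsf x+\tilde\epsilon-z)\,e^{b_\epsilon z},\qquad
\sigma_{\bg}(R)=\prod_{\mathsf x\in R_0}\frac{\vartheta(\mathsf x)}{\mathsf x}\ \prod_{\epsilon\ne0}\prod_{\mathsf x\in R_\epsilon}\vartheta(\mathsf x+\tilde\epsilon).
\]
If we add $2\pi i$ or $2\pi i\tau$ to a nonzero $\tilde\epsilon$, then each corresponding factor of either product is multiplied by
\begin{equation}\label{eq:auto}
-1\qquad\text{or}\qquad -q^{-1/2}e^{-\mathsf x-\tilde\epsilon}.
\end{equation}

Now let $Y$ be a complex manifold with invariant smooth divisors $D_1,\dots,D_n$ that cross normally, and let $a_1,\dots,a_n$ be positive integers. Put $W_0=T_Y(-\log\sum D_j)$, $a_0=1$ and $W_j=\sO(D_j)$. The class
\[
\el_{\bg}(Y)=\frac{\prod_{j\ge0}\vartheta_{\bg}(W_j;a_jz)}{\sigma_{\bg}(T_Y)\prod_{j\ge1}\vartheta(-a_jz)}
\]
does not depend on the lifts. It is the $\bg$-term of the orbifold elliptic class \cite[Definition 3.2]{BL05}. If a torus acts compatibly on $Y$ with compact fixed locus, we define $Z_Y(\bg)=\int_{Y^{\bg}}\el_{\bg}(Y)$ by localization. For a finite group $G$ we put
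\[
\Ell([Y/G])=\frac1{|G|}\sum_{\bg:L\to G}Z_Y(\bg).
\]

On $\hM$ we take no divisors and write $Z=Z_{\hM}$. By Riemann--Roch, $Z(0)=\Ell(\hM)$. The transgression of the lifting gerbe $\check\alpha$ to $\hM'^{\,\delta}$ has fiber $\Hom(\sE\otimes\delta,\sE)$, and at a common fixed point $\gamma$ acts on this line by the commutator. Accordingly,
\begin{equation}\label{eq:twisted}
\Ell^{d\check\alpha}(\cM)=\frac1{|\Gamma|}\sum_{v\in\Gamma^2}c(v)^d\,Z_{\hM'}(v),
\end{equation}
where $c(v)$ is taken on $\hM'$. Replacing $c$ by $c^{-1}$ changes none of our results. A gerbe on the variety $\hM$ does not affect its elliptic genus.

We use the McKay correspondence in the following form. Let a finite group act effectively on a smooth variety with divisors as above. Then the orbifold elliptic class pushes forward to the elliptic class of the quotient pair, and the elliptic class of a Kawamata log terminal pair is preserved by crepant birational push-forward. This is \cite[Theorems 3.5 and 5.3]{BL05}, and it holds equivariantly for a commuting torus \cite{Wae}; see also \cite{MW}. It is stated there for projective varieties. Since it is an identity of homology classes, it passes to quasi-projective varieties by restriction from an equivariant compactification.

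\begin{lemma}\label{lem:mckay}
Let $\sY$ be a smooth variety with an action of $\Gm\times G\times\Gamma$, with $G$ finite, and with a projective equivariant map to $\sH$. Let $\sY\dashrightarrow\hM$ be an equivariant rational map over $\sH$ which is generically a $G$-torsor. Suppose that the pullback of $\omega$ has divisor $\sum(a_j-1)D_j$, with $D_j$ as above. Then
\[
Z(v)=\frac1{|G|}\sum_{\bg:L\to G}Z_{\sY}(v\bg)\qquad(v\in\Gamma^2).
\]
\end{lemma}

\begin{proof}
Let $V$ be the sum of all characters $\kappa$ of $\Gamma$. Scale each summand by a new circle, with equivariant parameter $s_\kappa$. The quotient pairs of $\hM\times V$ by $\Gamma$ and of $\sY\times V$ by $G\times\Gamma$ are crepant birational, and both are projective over $\sH\times V/\Gamma$. So the two orbifolds have the same equivariant elliptic genus. On both sides the terms belonging to $v$ carry the factor $Z_V(v)$. Up to a constant this is $\prod_\kappa\vartheta(s_\kappa+\tilde\epsilon_\kappa-z)/\vartheta(s_\kappa+\tilde\epsilon_\kappa)$, where $\epsilon_\kappa=\kappa\circ v$. Their poles show that these functions of $(s_\kappa)$ are linearly independent.
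\end{proof}

\subsection{Rigidity}
Let $h:Y\to S$ be a holomorphic map of compact complex manifolds, and let $D_j,a_j$ be as above. Fix an integer $N\ge1$ and a finite set $I$. Suppose that we are given:
\begin{itemize}
\item a commuting pair $\bg$ of finite order, acting on $Y$ and $S$ compatibly with $h$;
\item an action of $\bmu_N^I$ on $Y$ over $S$;
\item $\bg$-stable open sets $U_i\subset S$, $i\in I$, that cover $S^{\bg}$;
\item for each $i$, an action of $U(1)$ on $h^{-1}(U_i)$ over $U_i$ that extends the $i$-th factor $\bmu_N$.
\end{itemize}
We assume that these actions are by holomorphic maps, preserve each $D_j$, and commute wherever they are defined. We also assume that
\begin{equation}\label{eq:CY}
\sum_{j\ge0}a_j\tr(b\mid W_{j,p})=0
\end{equation}
whenever a real combination $b$ of the generators of the circles vanishes at a point $p$. This says that $b$ acts trivially on the fiber of $K_Y(-\sum(a_j-1)D_j)$ at $p$.

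\begin{theorem}\label{thm:rigid}
Let $\eta\in H^*(S^{\bg},\C)$. Let $\chi$ be a character of $\Hom(L,\bmu_N^I)=\E[N]^I$ that is nontrivial on every factor $\E[N]$. Then
\[
\sum_{u\in\E[N]^I}\chi(u)\int_{Y^{u\bg}}h^*\eta\cdot\el_{u\bg}(Y)=0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a global torus action.} Let $\T=U(1)^I$ act on $\C^I$ through $N$-th powers, and put $K=\T\times\langle\bg\rangle$. It acts on
\[
\Omega=\{(\zeta,s)\in\C^I\times S:\ s\in U_i\text{ whenever }\zeta_i=0\}.
\]
For $J\subset I$, let $\Omega_J$ be the open set where $s\in U_i$ for $i\in J$ and $\zeta_i\ne0$ for $i\notin J$. Let $\tilde Y_J$ be the manifold of triples $(\zeta,p,(\lambda_i)_{i\notin J})$ with $(\zeta,h(p))\in\Omega_J$ and $\lambda_i^N=\zeta_i/|\zeta_i|$, modulo $(\zeta,\varepsilon p,\lambda)\sim(\zeta,p,\varepsilon\lambda)$ for $\varepsilon\in\bmu_N^{I\setminus J}$. The $i$-th circle acts on $\zeta_i$. It also acts on $p$ if $i\in J$, and on $\lambda_i$ otherwise.

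Over $\Omega_J\cap\Omega_{J'}$ we identify both charts with $\tilde Y_{J\cup J'}$, by letting the superfluous $\lambda_i$ act on $p$. This gives a $K$-manifold $\tilde Y$, proper over $\Omega$. The map $\tilde Y\to\C^I$ is a submersion whose fiber over $(1,\dots,1)$ is $Y$. Let $T$ be its vertical tangent bundle.

The bundles $W_j$ glue as well. Choose invariant connections, and let $s_j$ be the canonical section of $W_j$ for $j\ge1$. The map $(\mathsf v,(c_j))\mapsto(\nabla_{\mathsf v}s_j-c_js_j)_j$ is surjective with kernel $W_0$. Hence $T\oplus\C^n\cong W:=\bigoplus_{j\ge0}W_j$ as smooth $K$-bundles.

Choose $U_i'\Subset U_i$ that still cover $S^{\bg}$. We take each to be a finite union of small convex balls, for an invariant metric, with centers on $S^{\bg}$. The open set
\[
\Omega'=\{(\zeta,s):\ |\zeta_i|<2\text{ for all }i,\ \text{ and } s\in U_i'\text{ whenever }|\zeta_i|\le\tfrac12\}
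\]
is relatively compact in $\Omega$ and contains $\{(1,\dots,1)\}\times S$.

\smallskip
\emph{Step 2: sheaves on $\E^I=\Hom(L,\T)$.} Let $O$ be a $K$-manifold with finitely many isotropy groups. We define a sheaf $\sA_O$ of $\Z/2$-graded complexes of $\sO_{\E^I}$-modules. A section is a family $(\psi_u)$, where $\psi_u(\xi)$ is a germ at $\xi=0$ of a holomorphic map from $\C^I$ to the $\T$-invariant smooth forms on $O^{u\bg}$. We require
\begin{equation}\label{eq:compat}
\psi_{u+\xi_0}(\xi)=\psi_u(\xi_0+\xi)\big|_{O^{(u+\xi_0)\bg}}\qquad\text{for small }\xi_0 .
\end{equation}
This makes sense: if $\xi_0=2\pi i(a-\tau b)$ is small, then $O^{(u+\xi_0)\bg}$ is the common zero set of the vector fields $a$ and $b$ on $O^{u\bg}$. The differential is Cartan's, normalized so that a character $\lambda$ has Chern form $\lambda(\xi)$.

The stalk of $\sA_O$ at $u$ is the Cartan complex of $O^{u\bg}$ with holomorphic germs as coefficients. Checking on stalks, we see that the hypercohomology $\mathbb H(O)=\mathbb H(\E^I,\sA_O)$ is homotopy invariant and has Mayer--Vietoris sequences. For an orbit $O=\T/\T'$ on which $\bg$ acts trivially, the stalks are Koszul complexes. So
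\begin{equation}\label{eq:orbit}
\mathbb H(\T/\T')=H^*(\Hom(L,\T'),\sO).
\end{equation}

The group $\bmu_N^I$ acts trivially on $\Omega'$, so $\E[N]^I$ acts on $\mathbb H(\Omega')$ by translation. We claim that the $\chi^{\pm1}$-isotypic parts vanish. We may replace $\Omega'$ by its $\bg$-fixed locus. This is covered by the sets $\{s\in U_i'\}$. An intersection of such sets that involves the index $i$ is the product of the disk $\{|\zeta_i|<2\}$ with a space of the remaining variables. That space is a finite union of products of disks, annuli and convex subsets of $S^{\bg}$, and intersections of such products have the same form. By Mayer--Vietoris and homotopy invariance we are reduced to orbits $\T/\T'$ such that $\T'$ contains the $i$-th circle for some $i$. The $i$-th factor $\E[N]$ then acts trivially on \eqref{eq:orbit}, because translations act trivially on the cohomology of the structure sheaf of an abelian variety. The claim follows.

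For $u\in\E[N]^I$ define $\operatorname{ev}_u:\mathbb H(\Omega')\to\C$ as follows: take the germ at $u$, put $\xi=0$, restrict to $\{(1,\dots,1)\}\times S^{\bg}$, and integrate against $\eta$. Translation permutes these maps. So the claim gives
\begin{equation}\label{eq:ev}
\sum_u\chi(u)\operatorname{ev}_u=0 .
\end{equation}
It remains to find one class whose evaluations are the integrals in the theorem.

\smallskip
\emph{Step 3: Thom forms.} We work over a relatively compact neighborhood of the closure of $\Omega'$. Embed $\tilde Y$ equivariantly in $\Omega\times V'$, over $\Omega$, with $V'$ a unitary representation of $K$. Embed each $W_j$ in the trivial bundle of a unitary representation $V_j$, with orthogonal complement $\nu_j$. Put
\[
V=V'\oplus\bigoplus V_j,\qquad \nu=V'\oplus\bigoplus\nu_j,\qquad \nu^+=\nu\oplus h^*T_S\oplus\C^n .
\]
Then $W\oplus\nu=V$. The normal bundle of $\tilde Y$ in $\Omega\times V$ is $(h^*T_S\oplus V')/T\oplus\bigoplus V_j\cong\nu^+$. This isomorphism respects the orientations that the complex structures induce on all fixed parts.

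Give $W_j$ and $\nu_j$ the connections obtained by orthogonal projection. Their sum differs from the trivial connection by an off-diagonal form. Hence, on every fixed locus,
\begin{equation}\label{eq:c1}
c_1(W_\epsilon)+c_1(\nu_\epsilon)=c_1(V_\epsilon)\quad\text{as equivariant differential forms.}
\end{equation}

Let $\Th$ denote the equivariant Mathai--Quillen Thom form \cite{MQ}, moved radially into a small disk bundle. It satisfies $\Th(R\oplus R')|_R=\Th(R)\,c_{\rm top}(R')$ as forms. Using an invariant tubular neighborhood, define on $(\Omega'\times V)^{u\bg}$
\[
\psi_u=\frac{\Th(\nu^+_0)\,\sigma_{u\bg}(\nu)\prod_{j\ge0}\vartheta_{u\bg}(W_j;a_jz)}{\vartheta_{u\bg}(V/V^K;0)},\qquad
\psi^V_u=\frac{\Th(V^{u\bg})\,\sigma_{u\bg}(V)}{\vartheta_{u\bg}(V/V^K;0)} .
\]
Here $\nu^+_0$ is the part of $\nu^+$ fixed by $u\bg$, and all characteristic classes are equivariant Chern--Weil forms. The denominator is a nonzero holomorphic germ in $\xi$. It is a local equation of a divisor $\mathfrak D$ on $\E^I$.

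By \eqref{eq:auto} and \eqref{eq:c1}, both forms are independent of the lifts $\tilde\epsilon$. To check \eqref{eq:compat} we may therefore use, at $u+\xi_0$, the lifts $\tilde\epsilon+\lambda(\xi_0)$, where $\lambda$ is the weight of the eigenbundle. A summand of $\nu_0^+$ that ceases to be fixed lies in $\nu$. It contributes its top Chern form to the restriction of $\Th$, and this turns its factors $\vartheta(\mathsf x)/\mathsf x$ into $\vartheta(\mathsf x)$, as required. The only remaining difference comes from the factors $e^{b_\epsilon a_jz}$. It equals $\exp\big(z\sum_ja_j\tr(b\mid W_j)\big)$, which is $1$ by \eqref{eq:CY}.

Thus $\psi$ and $\psi^V$ are closed global sections of $\sA'(\mathfrak D)$, where $\sA'\subset\sA_{\Omega'\times V}$ consists of the forms with bounded support in the direction of $V$. Multiplication by $\psi^V$ is a quasi-isomorphism $\sA_{\Omega'}\to\sA'(\mathfrak D)$. Indeed, on stalks $\sigma_{u\bg}(V)$ is a unit, so this is the equivariant Thom isomorphism.

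Let $\mathfrak e\in\mathbb H(\Omega')$ correspond to $\psi$. Its germ at $u$ is the integral of the numerator of $\psi_u$ along $V^{u\bg}$, divided by $\sigma_{u\bg}(V)$. In cohomology $\sigma_{u\bg}(V)=\sigma_{u\bg}(\nu)\sigma_{u\bg}(T)$. Therefore
\[
\operatorname{ev}_u(\mathfrak e)=\prod_{j\ge1}\vartheta(-a_jz)\int_{Y^{u\bg}}h^*\eta\cdot\el_{u\bg}(Y),
\]
and the theorem follows from \eqref{eq:ev}.
\end{proof}

\section{Elliptic Mirror Symmetry}

\subsection{A semistable model}\label{sub:model}
We first fix a level. Let $n_1$ be a common multiple of the orders of the torsion elements of $\GL_{2(g_\Sigma-g)}(\Q)$, and put
\[
\mathsf R=\Z[T_1,T_2]/\big((T_1^{n_1}-1)^2,(T_2^{n_1}-1)^2\big).
\]
Let $\varepsilon$ be the idempotent of the local factor of the Artinian ring $\mathsf R_\Q$ at $T_1=T_2=1$. Write
\begin{equation}\label{eq:idem}
1-\varepsilon=\varepsilon_1(T_1-1)+\varepsilon_2(T_2-1),\qquad \varepsilon_1,\varepsilon_2\in n_0^{-1}\mathsf R,
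\end{equation}
and put $N=rn_0$.

Choose a connected Galois \'etale cover $S^\circ\to[\sH^\diamond/\Gm]$ by a variety, with group $G$. Choose a smooth projective $G$-compactification $S$ whose boundary has normal crossings and is a union of smooth invariant divisors. After enlarging $G$ and blowing up $S$, we may assume the following.
\begin{enumerate}
\item The group $A[N]$ is constant on $S^\circ$. So is the $A[r]$-torsor of those $F$ in the Hitchin fiber with $F^r\cong\pi^*\Nm F$. A section of this torsor defines a cocycle $\beta:G\to A[N]$.
\item The $\Gm$-torsor on $S^\circ$ extends to a $G$-line bundle $\sN$ on $S$ whose total space is projective over $\sH$. To arrange this, adjoin a $w$-th root of each coordinate of weight $w$ on $\sH$. Resolve the resulting map to projective space, and pull back $\sO(-1)$.
\item The family $\Sigma$ extends to a stable curve $\bar\Sigma$ over $S$ \cite[Lemme 1.6]{Del}.
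\end{enumerate}

The homomorphisms $\Nm$ and $\pi^*$ extend to the semiabelian scheme $\Pic^0(\bar\Sigma/S)$ by \cite[I.2.7]{FC}, and $\Nm\circ\pi^*=r$. So $\ker\Nm$ is smooth, and its identity component $\sG$ is a $G$-equivariant semiabelian scheme extending $A$. It acts by tensor product on the closure of $A$ in Simpson's relative moduli space of semistable sheaves on $\bar\Sigma/S$, which is projective \cite{Sim}.

The finite group $\hat G=A[N]\rtimes G$ acts on $A_{S^\circ}$. Take the closure of $A_{S^\circ}$ in the fiber product of the $\hat G$-conjugates of this model. Apply functorial resolution, and functorial principalization of the boundary \cite[Theorems 3.35 and 3.36]{Kol}. Then blow up the boundary strata in order of dimension. These operations commute with smooth morphisms, so the action of $\sG$ lifts. We obtain a smooth projective model
\[
h:Y\to S
\]
of $A$, with actions of $\hat G$ and $\sG$. Its boundary is a normal crossing union of smooth divisors $D_j$. Each is a $\hat G$-orbit of components, and is $\sG$-stable because $\sG$ has connected fibers.

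Put $\sY=Y\times_S\sN$, and embed $G$ in $\hat G$ by means of $\beta$. The quotient of $\sY$ by this copy of $G$ is birational to $\hM$ over $\sH$. The pullback of $\omega$ is regular, since $\hM$ is proper over $\sH$. It vanishes only along the $D_j$ and the zero section. It is invariant under fiberwise translations, because top forms on abelian varieties are.

Fix $\bg:L\to G$. A cocycle $b\in Z^1(L,A[N])$ gives a commuting pair $b\bg$ in $\hat G$, and cohomologous cocycles give conjugate pairs. So $F_{\bg}(b)=Z_{\sY}(b\bg)$ is a function on $H^1(L,A[N])$. Lemma \ref{lem:mckay} and localization to the zero section give
\begin{equation}\label{eq:sectors}
Z(v)=\frac1{|G|}\sum_{\bg}F_{\bg}(\beta\circ\bg+v),\qquad F_{\bg}(b)=\int_{Y^{b\bg}}h^*\eta_{\bg}\cdot\el_{b\bg}(Y).
\end{equation}
Here $t$ is generic, and $\eta_{\bg}\in H^*(S^{\bg},\C)$ is the contribution of $\sN$. It is independent of $b$, because translations act trivially on $\sN$.

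\subsection{The Fourier transform of the twisted genera}
For a function $f$ on $\Gamma^2$ put $\hat f(w)=|\Gamma|^{-1}\sum_vB(v,w)^{-1}f(v)$. We will show that $\hat Z$ is supported on $\{Q=1\}$.

Fix $\bg$ and $s\in S^{\bg}$. Choose coordinates at $s$ in which $\bg$ is diagonal and the boundary is a union of coordinate hyperplanes. Join the two members of $\bg$ to the identity by one-parameter groups in the compact diagonal torus. Parallel transport along these paths makes $L$ act on $\Lambda=H_1(A_{s'},\Z)$, for $s'\in S^\circ$ near $s$. This action preserves the alternating form $c_1(\Theta_A)$, and it induces the given action on $A[N]$.

Let $\Lambda^\#\supset\Lambda$ be the dual lattice. By Proposition \ref{prop:theta}, $\Lambda^\#/\Lambda=\Gamma$, and the cup product on $H^1(L,\Gamma)=\Gamma^2$ is $B^{\pm1}$. The lattice $H_1(\sG_s,\Z)$ is saturated in $\Lambda$. Let $W\subset\Lambda_\Q$ be its span. By the orthogonality theorem \cite[IX, 2.4]{SGA7}, applied along a curve through $s$, the subspace $W^\perp\subset W$ is the first homology of the maximal torus of $\sG_s$.

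For $U=W$ or $W^\perp$, let $C(U)$ be the image of $H^1(L,U)$ in $H^1(L,\Lambda_\Q)$. Let $R(U)\subset\Gamma^2$ be the image of the group of those classes in $H^1(L,\Lambda^\#)$ that map to $C(U)$.

\begin{lemma}\label{lem:lattice}\
\begin{itemize}
\item[(a)] $R(W)^\perp\subset R(W^\perp)$.
\item[(b)] Each element of $R(U)$ is represented in $H^1(L,A[N])$ by a homomorphism $L\to U^L\cap N^{-1}\Lambda$.
\item[(c)] $Q=1$ on $R(W^\perp)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Poincar\'e duality for $L$, the space $C(W)^\perp$ is the kernel of $H^1(L,\Lambda_\Q)\to H^1(L,\Lambda_\Q/W^\perp)$, which is $C(W^\perp)$. Duality also gives
\[
H^1(L,\Lambda_\Q/\Lambda)=\Hom(H^1(L,\Lambda^\#),\Q/\Z).
\]
Let $w\in R(W)^\perp$. Its image in this group vanishes on the preimage of $C(W)$, and the quotient by that preimage is free. So the image lifts to some $w'\in C(W)^\perp=C(W^\perp)$. By the exact sequence
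\[
0\to\Lambda^\#\to\Gamma\oplus\Lambda_\Q\to\Lambda_\Q/\Lambda\to0,
\]
some class in $H^1(L,\Lambda^\#)$ maps to both $w$ and $w'$.

(b) The group $L$ acts through a finite quotient on $W$, and hence on its dual $\Lambda_\Q/W^\perp$. So $\Lambda^\#$ is an $\mathsf R$-module. Let $b=(b_1,b_2)$ be a cocycle with values in $\Lambda^\#$, so that $(T_1-1)b_2=(T_2-1)b_1$. By \eqref{eq:idem},
\[
b=\varepsilon b+\partial(\varepsilon_1b_1+\varepsilon_2b_2),\qquad \varepsilon_1b_1+\varepsilon_2b_2\in N^{-1}\Lambda .
\]
Suppose that $b=b'+\partial a$, where $b'$ has values in $U$ and $a\in\Lambda_\Q$. Then $\varepsilon b'$ has values in $\varepsilon U=U^L$. Also $\partial(\varepsilon a)$ has values in $\varepsilon W^\perp\subset U^L$, because $L$ acts trivially on $\varepsilon(\Lambda_\Q/W^\perp)$. So $\varepsilon b$ is the required homomorphism.

(c) The zero section is a $G$-equivariant rational map $S\dashrightarrow Y$. Restrict it successively to the members of a flag of coordinate subspaces through $s$, as in the going-down argument of Koll\'ar--Szab\'o. This gives a $\bg$-fixed point in the fiber $Y_s$. The subtorus of $\sG_s$ defined by $(W^\perp)^L$ acts on the nonempty projective scheme $Y_s^{\bg}$, so it has a fixed point there. By (b), $w\bg$ has a fixed point on $Y$ for every $w\in R(W^\perp)$.

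By Proposition \ref{prop:theta}, a finite central extension of $\Gamma$ acts on $\Theta_A$ over $A_{S^\circ}$ and commutes with $G$. Extend $\Theta_A$ equivariantly to $Y$, by taking the double dual of the sum of the translates of a coherent extension. The lifts of the two members of $w\bg$ have commutator $Q(w)^{\pm1}$. They act on the line over a fixed point, so they commute.
\end{proof}

\begin{proposition}\label{prop:fourier}
If $Q(w)\ne1$, then $\hat Z(w)=0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a character of $H^1(L,A[N])$ that occurs in the Fourier expansion of $F_{\bg}$. Write its pullback to $\Gamma^2$ as $B(\cdot,w)$. By \eqref{eq:sectors} it suffices to show that $Q(w)=1$.

Suppose not, and let $s\in S^{\bg}$. By parts (a) and (c) of Lemma \ref{lem:lattice}, $\chi$ is nontrivial on $R(W)$. By part (b) there is a cycle $\lambda\in H_1(\sG_s,\Z)^L$ such that $\chi$ is nontrivial on $\Hom(L,\langle\lambda/N\rangle)$. This cycle extends to an invariant section of $\ker(\exp:\operatorname{Lie}\sG\to\sG)$ over an invariant neighborhood of $s$. Translation by $\exp(a\lambda)$, $a\in\mathbb R/\Z$, is then a circle action on $Y$ over that neighborhood. Its subgroup $\bmu_N$ acts through $\lambda/N\in A[N]^L$, hence on all of $Y$.

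Finitely many of these neighborhoods cover $S^{\bg}$. The circles commute with one another, with $A[N]$ and with $\bg$. They preserve the pullback of $\omega$ and act trivially on $\sN$, so \eqref{eq:CY} holds. Theorem \ref{thm:rigid}, applied to the pair $b\bg$, gives
\[
\sum_{u\in\E[N]^I}\chi(u)^{-1}F_{\bg}(b+u)=0\qquad\text{for every }b .
\]
So $\chi$ does not occur in $F_{\bg}$, a contradiction.
\end{proof}

For $j$ prime to $r$, summing first over $\gamma$ shows that $|\Gamma|^{-1}\sum_vQ(v)^jB(v,w)=Q(w)^{-1/j}$. Hence every function $f$ with $\hat f$ supported on $\{Q=1\}$ satisfies
\begin{equation}\label{eq:gauss}
f(v)=\frac1{|\Gamma|}\sum_{v'}Q(v'-v)^jf(v').
\end{equation}

\subsection{Maximal sectors}
Let $\mathcal V$ be the space of functions $f$ on $\Gamma^2$ such that $f$ is supported on the admissible elements and $\hat f$ is supported on $\{Q=1\}$.

Let $H\subset\E$ be a subgroup of order $r/k$. Write $v_p$ and $k_p$ for the $p$-primary parts of $v$ and $k$, and write $[\,\cdot\,]$ for the indicator of a condition. Define
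\[
\varphi_H(v)=\prod_{p\mid r}\Big(\big[\ord Q(v_p)=k_p,\ H_{kv_p}\subset H\big]-p^{2g-1}\big[k_p=p,\ H_{v_p}\subset H\big]\Big).
\]
Note that $\varphi_H(0)=\mu(k)k^{2g-1}$. For maximal $v$, the value $\varphi_H(v)$ is $1$ if $\ord Q(v)=k$ and $H_{kv}=H$, and it is $0$ otherwise.

\begin{lemma}\label{lem:unique}
Each $\varphi_H$ lies in $\mathcal V$. A function in $\mathcal V$ that vanishes on all maximal elements is zero.
\end{lemma}

\begin{proof}
The space $\mathcal V$ is the tensor product of the analogous spaces for the primary parts of $\Gamma$. The set of maximal elements is the product of the analogous sets. So we may assume $r=p^a$. We use that $\Gamma[n]^\perp=\Gamma[r/n]$ for $n\mid r$.

The support of $\varphi_H$ is admissible by definition. In a suitable oriented basis of $L$ we have $H=\bmu_{m_1}\times\bmu_{m_2}$, with $km_1m_2=r$. Put $U=\Gamma[m_1]\times\Gamma[m_2]$. Then $Q|_U=1$ and $U^\perp=\Gamma[km_1]\times\Gamma[km_2]$. On $U^\perp/U\cong(\Z/k)^{2g}\times(\Z/k)^{2g}$, the form $Q$ is a perfect pairing of the two factors. The function $\varphi_H$ is obtained from a function on this quotient by pulling back and extending by zero. This operation commutes with the Fourier transform, so we may work on the quotient.

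The case $k=1$ is trivial. If $p^2\mid k$, the function depends only on $v$ modulo $p$. Its transform is then supported on the $p$-torsion, where $Q=1$. If $k=p$, the function is
\[
1-p^{-1}\sum_{j=0}^{p-1}Q^j-p^{2g-1}[v=0].
\]
Away from $0$ its transform is $-p^{-1}\sum_{j\ne0}Q^{-1/j}-p^{-1}=-[Q=1]$. This proves the first assertion.

Next let $v$ be admissible, and put $k=\ord Q(v)$. With $H_{kv}=\bmu_{m_1}\times\bmu_{m_2}$ we have $v\in\Gamma[km_1]\times\Gamma[km_2]$. Hence $k\le\max(1,k^2m_1m_2/r)$, so either $k=1$ or $v$ is maximal. Consequently, if $f\in\mathcal V$ vanishes on the maximal elements, it is supported on
\[
\{v:\ Q(v)=1,\ |H_v|<r\}.
\]
Formula \eqref{eq:gauss} with $j=1$ then gives $f=Q\hat f$, and so $\hat f=f$.

Suppose that $f\ne0$. We show by induction on $i\le a$ that its support lies in $\Gamma[p^{a-i}]^2$. This is trivial for $i=0$. If it holds for $i$, then $f=\hat f$ is invariant under translation by $\Gamma[p^i]^2$. Put an element of the support in Smith normal form, with image $\Z/p^{b_1}\times\Z/p^{b_2}$. A suitable translate has exponents $\max(b_1,i)$ and $\max(b_2,i)$. Therefore
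\[
\max(b_1,i)+\max(b_2,i)<a .
\]
This gives $b_1,b_2\le a-i-1$, which is the inductive step. For $i=a$ it is a contradiction.
\end{proof}

\begin{proposition}\label{prop:max}
Let $v$ be maximal, $k=\ord Q(v)$ and $H=H_{kv}$. Then
\[
Z(v)=\mathsf h(H)^{g-1}\prod_{x\in D}\mathsf f_x(H).
\]
\end{proposition}

\begin{proof}
If $k\nmid\Delta_P$, then $\hM^v$ is empty and one of the sums $\mathsf f_x(H)$ is empty. So assume $k\mid\Delta_P$. We integrate on the covering of Proposition \ref{prop:fixed}(b). There $\theta=0$, and the tangent bundle of $\hM$ is $R\oplus R^\vee e^t$, where $R$ is $H^1$ of the trace free parabolic endomorphisms. In K-theory,
\[
R=-R\Gamma(X,\End\sE)+R\Gamma(X,\sO_X)+\sum_{x\in D}T_x ,
\]
where $T_x$ is the tangent space of the flag variety of $\sE|_x$. The group $L$ acts through conjugation by the $\phi_i$. A Chern root $\mathsf x$ of the eigenbundle $R_u$, together with its dual root, contributes $\Psi(\mathsf x+u)$ if $u\ne0$, and $\mathsf x\Psi(\mathsf x)$ if $u=0$.

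A fiber of $\sE$ is the sum of the $m$ simple $\sR$-modules, indexed by a fiber of $p$. Twisting by $u\in\tilde H$ permutes them by the deck transformation $ku$. By Schur's lemma, the $u$-eigenspace of $\End\sE$ has one line of isomorphisms for each point of that fiber. So it is $p_*$ of a line bundle on $X'$. These $rk$ eigenbundles of rank $m$ exhaust $\End\sE$. By composition, the degree of the line bundle is additive in $u$, so it is zero. As $\sK$ varies, the line bundle varies by $\sK^{-1}\otimes(ku)^*\sK$.

Let $\Theta$ be the principal class on $\Jac(X')$, and put $\Theta_u=(1-ku)^*\Theta$. By Grothendieck--Riemann--Roch, the $u$-part of $-R\Gamma(X,\End\sE)$ has Chern character $m(g-1)+\Theta_u$. For $u\ne0$ it therefore contributes
\[
\Psi(u)^{m(g-1)}\exp\Big(\frac{\Psi'(u)}{\Psi(u)}\,\Theta_u\Big).
\]
The bundle $R_0$ is trivial of rank $(m-1)(g-1)$, and contributes $\rho^{(m-1)(g-1)}$. The bundle $T_x$ is a sum of numerically trivial line bundles. After identifying $p^{-1}(x)$ with $H$, there is one, of eigenvalue $u$, for each triple $(a,b,u)$ with $f_x(a)<f_x(b)$ and $ku=a-b$. Summing over $f_x$ gives $\mathsf f_x(H)$.

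It remains to integrate the exponential over $\sP$. The tangent space of $\Jac(X')$ contains the trivial character of $H$ with multiplicity $g$, and every other character $\chi$ with multiplicity $g-1$. Relative to $\Theta$, the Hermitian form $\Theta_u$ has eigenvalue $|1-\chi(ku)|^2$ on the $\chi$-part. The class of $\sP$ is $\Xi^g/g!$, where $\Xi$ is the pullback of the principal class of $\Jac(X)$ by $k\Nm$. The form $\Xi$ has eigenvalue $k^2m=rk$ on the invariant part and $0$ elsewhere. Hence the integral is
\[
(rk)^g\prod_{\chi\ne1}\Big(\sum_{u\in\tilde H\setminus0}|1-\chi(ku)|^2\,\frac{\Psi'(u)}{\Psi(u)}\Big)^{g-1}.
\]
Dividing by the degree $rk$ of the covering finishes the proof.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every degree $d$, all generic weights and all $v\in\Gamma^2$,
\begin{equation}\label{eq:main}
Z(v)=\sum_{k\mid\Delta_P}\ \sum_{|H|=r/k}\varphi_H(v)\,\mathsf h(H)^{g-1}\prod_{x\in D}\mathsf f_x(H).
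\end{equation}
Moreover $\Ell^{d\check\alpha}(\cM)=Z(0)=\Ell(\hM)$. In particular Theorem \ref{thm:intro} holds.
\end{theorem}

\begin{proof}
We have established three facts.
\begin{enumerate}
\item The left side of \eqref{eq:main} lies in $\mathcal V$, by Propositions \ref{prop:fixed}(a) and \ref{prop:fourier}.
\item The right side lies in $\mathcal V$, by Lemma \ref{lem:unique}.
\item The two sides agree on maximal elements, by Proposition \ref{prop:max}.
\end{enumerate}
So \eqref{eq:main} follows from Lemma \ref{lem:unique}. Its right side involves neither the degree nor the weights, so $Z_{\hM'}=Z$.

Both $d$ and $e$ are prime to $\Delta_P$, and $\Delta_P$ divides $r$. So there is an integer $j$ prime to $r$ with $je\equiv d\pmod{\Delta_P}$. By \eqref{eq:c} in degree $e$, we have $c(v)^d=Q(v)^j$ whenever $\hM'^{\,v}\neq\emptyset$. Now \eqref{eq:twisted} and \eqref{eq:gauss} give
\[
\Ell^{d\check\alpha}(\cM)=\frac1{|\Gamma|}\sum_vQ(v)^jZ(v)=Z(0).\qedhere
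\]
\end{proof}

\begin{theorem}\label{thm:one}
If $\Delta_P=1$, then $\Ell^{d\check\alpha}(\cM)=\Ell(\cM)$ and
\[
\hat Z(v)=Z(v)=\sum_{\substack{|H|=r\\ H\supset H_v}}\mathsf h(H)^{g-1}\prod_{x\in D}\mathsf f_x(H).
\]
Consequently $\Ell([\hM/\Gamma'])=\Ell([\hM/\Gamma'^\perp])$ for every subgroup $\Gamma'\subset\Gamma$.
\end{theorem}

\begin{proof}
By \eqref{eq:c} all the commutators $c(v)$ are $1$. Only $k=1$ occurs in \eqref{eq:main}. Then $\varphi_H$ is the indicator of the subgroup $U=U^\perp$ in the proof of Lemma \ref{lem:unique}, so it is its own Fourier transform. The last assertion is Poisson summation over $\Gamma'^2$.
\end{proof}

For $\Gamma'=\Pic^0(X)[s]$ with $s\mid r$, this compares the Langlands dual groups $\SL_r/\bmu_s$ and $\SL_r/\bmu_{r/s}$.

\begin{remark}\label{rem:chi}
Let $q\to0$ and then $\operatorname{Re}t\to-\infty$. By the holomorphic Lefschetz formula and the Bia{\l}ynicki-Birula decomposition, the two elliptic genera tend to $y^{-\dim\hM/2}$ times the twisted stringy $E$-polynomials of \cite{SWW} at $(y,1)$. In this limit $\Psi(u)$ tends to $(1-ye^{-u})/(1-e^{-u})$ on the circle $U(1)\times1\subset\E$. At the other torsion points $\Psi\to1$ and $\Psi'\to0$. So only $H=\bmu_{r/k}\times1$ survives, and both sides tend to
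\[
\sum_{k\mid\Delta_P}\mu(k)k^{2g-1}\Big(k\,\frac{1-y^r}{1-y}\prod_{j=1}^{r/k-1}(1-y^{jk})^2\Big)^{g-1}\prod_{x\in D}\binom{r/k}{m^\bullet(x)/k}_{y^k},
\]
with Gaussian multinomial coefficients. Averaging $Z(\gamma,0)$ over $\gamma$ multiplies the $k$-th term by $k^{-2g}$. For $D=\emptyset$ this recovers the formula of \cite{Hausel,GPH}.
\end{remark}

\begin{thebibliography}{SWW22}
\bibitem[AB]{AB} M.~Ando, M.~Basterra, \emph{The Witten genus and equivariant elliptic cohomology}, arXiv:math/0008192.
\bibitem[AFG]{AFG} M.~Ando, C.~French, N.~Ganter, \emph{The Jacobi orientation and the two-variable elliptic genus}, arXiv:math/0605554.
\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan, S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).
\bibitem[BET]{BET} D.~Berwick-Evans, A.~Tripathy, \emph{A de Rham model for complex analytic equivariant elliptic cohomology}, arXiv:1908.02868.
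\bibitem[BL00]{BL00} L.~Borisov, A.~Libgober, \emph{Elliptic genera of toric varieties and applications to mirror symmetry}, Invent. Math. 140 (2000).
\bibitem[BL05]{BL05} L.~Borisov, A.~Libgober, \emph{McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005).
\bibitem[BT]{BT} R.~Bott, C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. 2 (1989).
\bibitem[Del]{Del} P.~Deligne, \emph{Le lemme de Gabber}, Ast\'erisque 127 (1985).
\bibitem[EBV]{EBV} \emph{Elliptic Bethe vacua and S-duality}, preprint, arXiv:2612.48953.
\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem[GPH]{GPH} O.~Garc\'ia-Prada, J.~Heinloth, \emph{The $y$-genus of the moduli space of $\PGL_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013).
\bibitem[GO]{GO} P.~Gothen, A.~Oliveira, \emph{Topological mirror symmetry for parabolic Higgs bundles}, arXiv:1707.08536.
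\bibitem[GWZ]{GWZ} M.~Groechenig, D.~Wyss, P.~Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).
\bibitem[Hau]{Hausel} T.~Hausel, \emph{Mirror symmetry and Langlands duality in the non-abelian Hodge theory of a curve}, Progr. Math. 235 (2005).
\bibitem[HT]{HT} T.~Hausel, M.~Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem[HL]{HL} J.~Hong, J.~T.~Liu, \emph{The topologically twisted index of $\mathcal N=4$ super-Yang--Mills on $T^2\times S^2$ and the elliptic genus}, arXiv:1804.04592.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.
\bibitem[MQ]{MQ} V.~Mathai, D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).
\bibitem[MS]{MS} D.~Maulik, J.~Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, arXiv:2008.08520.
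\bibitem[MW]{MW} M.~Mikosz, A.~Weber, \emph{Elliptic classes, McKay correspondence and theta identities}, arXiv:1909.07303.
\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem[Ng\^o]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Ros]{Rosu} I.~Rosu, \emph{Equivariant elliptic cohomology and rigidity}, arXiv:math/9912089.
\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.
\bibitem[She]{Shen} S.~Shen, \emph{Mirror symmetry for parabolic Higgs bundles via $p$-adic integration}, arXiv:2302.02817.
\bibitem[Sim]{Sim} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem[SWW22]{SWW22} X.~Su, B.~Wang, X.~Wen, \emph{Parabolic Hitchin maps and their generic fibers}, Math. Z. 301 (2022).
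\bibitem[SWW]{SWW} X.~Su, B.~Wang, X.~Wen, \emph{Topological mirror symmetry of parabolic Hitchin systems}, arXiv:2206.02527.
\bibitem[Wae]{Wae} R.~Waelder, \emph{Equivariant elliptic genera and local McKay correspondences}, Asian J. Math. 12 (2008).
\end{thebibliography}

\end{document}
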